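\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Strongly coherent risk measures and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekeland, Galichon and Henry proved that the strongly coherent measures of
multivariate risks are the maximal correlation functionals. We give an
elementary proof, which uses neither convex duality, nor compactness, nor
optimal transportation. Up to scale, the baseline risk is the riskiest
position of unit norm. The parallelogram law shows that such a position
exists, and the first order condition there is the representation. We also
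derive their extension of Kusuoka's theorem, with a correction to its
location-scale clause.
\end{abstract}

\maketitle

{\footnotesize \textbf{MSC 2020 subject classification}: 91G70, 46C05, 49Q22}

\section*{Introduction}

Among the coherent risk measures of Artzner, Delbaen, Eber and Heath
\cite{ADEH}, those that are law invariant and comonotonic additive were
identified by Kusuoka \cite{K} as weighted averages of quantiles. For random
vectors, the role of these averages is played by the maximal correlation
measures of R\"uschendorf \cite{R06}. The main theorem of Ekeland, Galichon
and Henry \cite[Theorem 1]{EGH} characterizes the latter among convex
continuous functionals on $L^2$ by a single identity: the worst risk of a sum,
given the laws of its terms, is the sum of their risks.

The difficulty is to find one baseline distribution that serves for all risks
at once. In \cite{EGH} it is found on the dual side. The identity is rewritten
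with measure preserving bijections, by a lemma of Jouini, Schachermayer and
Touzi \cite{JST}, and then conjugated. The baseline is obtained from the
theorem on the density of strongly exposing functionals, and the converse
implication is deduced from Brenier's theorem. The characterization was taken
up again by R\"uschendorf \cite{R12}, through worst case scenario measures,
and by Ekeland and Schachermayer \cite{ES}, who work on $L^\infty$, where a
singular part appears. Both start from a dual representation and rely on
compactness of a set of scenarios.\footnote{This account of the methods of
\cite{ES,R12} is from memory; we did not have their full texts at hand. No
result of either paper is used below.} Duality is also the starting point of
the recent transport representation of scalar law invariant coherent measures
in \cite{BBP}.

The proof given here needs no dual set: it maximizes the risk measure on the
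unit sphere. It takes for granted only that $L^2$ is a Hilbert space and that
a nonatomic probability space carries every distribution. Its pattern is
borrowed from the classical proof of the Riesz representation theorem by a
norm attaining vector, used by McShane \cite{M} for $L^p$ and other uniformly
convex spaces. Our contribution is to observe that the identity of \cite{EGH}
can replace linearity in that proof. We know of no earlier use of this
observation.

Section 1 contains the whole proof of the characterization. Section 2 applies
it to comonotonic additive measures, which are the subject of the second
theorem of \cite{EGH}. The appendix lists the standard facts on couplings
needed for that application only.

\subsection*{Notations and conventions}

Throughout, $(\Omega,\mathcal F,\mathbb P)$ is a nonatomic probability space.
The separability assumed in \cite{EGH} will not be needed. Recall that on any
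nonatomic probability space, every Borel probability on $\R^m$ is the law of
some random vector. The Hilbert space of square integrable $\R^d$-valued random
vectors is $L^2_d$, with $\ip XY=\mathbb E[X\cdot Y]$ and norm $\|\cdot\|$.
The laws of its elements form the set $\mathcal P_2(\R^d)$. We write $X\sim Y$
when $X$ and $Y$ have the same law, and $X\sim\mu$ when that law is $\mu$. A
functional is \emph{law invariant} if its value at $X$ depends only on the law
of $X$.

\section{Strong coherence: an elementary characterization}

\subsection{Structure neutrality}

We start with the axioms of \cite{EGH}.

\begin{definition}[Strong coherence]
A convex continuous functional $\varrho:L^2_d\to\R$ is \emph{strongly
coherent} if it is \emph{structure neutral}, meaning that
\begin{equation}\label{SN}
\varrho(X)+\varrho(Y)=\sup_{\tilde X\sim X,\ \tilde Y\sim Y}
\varrho(\tilde X+\tilde Y)\qquad\text{for all }X,Y\in L^2_d .
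\end{equation}
\end{definition}

\subsection{Representation of strongly coherent risk measures}

\subsubsection{Maximal correlation measures}

\begin{definition}[Maximal correlation]
The \emph{maximal correlation measure} with \emph{baseline}
$\mu\in\mathcal P_2(\R^d)$ is the functional
$\varrho_\mu(X)=\sup_{U\sim\mu}\ip XU$ on $L^2_d$.
\end{definition}

Our only lemma says that it is enough to rearrange one of two vectors. It is
known (see \cite[(2.12)]{R06}, and compare \cite[Lemma A.4]{JST}). We include
a proof by the usual discretization.

\begin{lemma}\label{lem}
For $X,Y\in L^2_d$, the suprema of $\ip{\tilde X}{\tilde Y}$ and of
$\|\tilde X+\tilde Y\|$ over $\tilde X\sim X$, $\tilde Y\sim Y$ do not change
if one imposes $\tilde X=X$.
\end{lemma}

\begin{proof}
Let $\tilde X\sim X$, $\tilde Y\sim Y$ and $\varepsilon>0$. Partition $\R^d$
into countably many Borel cells $B_k$ of diameter at most $\varepsilon$. Each
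event $\{X\in B_k\}$ of positive probability is a nonatomic space under the
conditional probability. On it, choose a pair $(X',Y')$ having the conditional
law of $(\tilde X,\tilde Y)$ given $\tilde X\in B_k$. Since
$\mathbb P(X\in B_k)=\mathbb P(\tilde X\in B_k)$, the pair thus defined on
$\Omega$ has the law of $(\tilde X,\tilde Y)$. Almost surely $X$ and $X'$ lie
in the same cell, so $\|X-X'\|\le\varepsilon$. Hence $Y'\sim Y$ satisfies
\[
\ip X{Y'}\ge\ip{\tilde X}{\tilde Y}-\varepsilon\|Y\|,\qquad
\|X+Y'\|\ge\|\tilde X+\tilde Y\|-\varepsilon.\qedhere
\]
\end{proof}

Applying the lemma to each of the two vectors in turn, we get
\begin{equation}\label{sym}
\varrho_\mu(Y)=\sup_{\tilde Y\sim Y}\ip U{\tilde Y}
\qquad\text{for every }U\sim\mu .
\end{equation}

\subsubsection{Characterization}

\begin{theorem}[Ekeland, Galichon and Henry]\label{main}
For $\varrho:L^2_d\to\R$, the following are equivalent:
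\begin{description}
\item[(i)] $\varrho$ is strongly coherent;
\item[(ii)] $\varrho=\varrho_\mu$ for some $\mu\in\mathcal P_2(\R^d)$.
\end{description}
\end{theorem}

\begin{proof}
We prove (i)$\Rightarrow$(ii) in three steps.

\smallskip
\emph{Step 1: normalization.} By \eqref{SN}, $\varrho$ is subadditive,
$\varrho(0)=0$ (take $X=Y=0$), and $\varrho$ is law invariant (take $Y=0$).
For $t>0$ and an integer $n\ge t$, subadditivity and convexity give
$\varrho(tX)\le n\varrho(tX/n)\le t\varrho(X)$. Replacing $(t,X)$ by
$(1/t,tX)$ yields the reverse inequality, so $\varrho$ is positively
homogeneous.

Continuity at $0$ then makes $L=\sup_{\|X\|=1}\varrho(X)$ finite. If $L\le0$,
then $0\le\varrho(X)+\varrho(-X)$ forces $\varrho=0=\varrho_{\delta_0}$.
Otherwise we may assume $L=1$, since (i) and (ii) are both stable under
multiplication by a positive constant. Thus $\varrho\le\|\cdot\|$, and
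\eqref{SN} and Lemma \ref{lem} give
\begin{equation}\label{key}
\varrho(X)+\varrho(Y)\le\sup_{\tilde Y\sim Y}\|X+\tilde Y\| .
\end{equation}

\smallskip
\emph{Step 2: $\varrho$ has a maximum on the unit sphere.} For $n\ge1$, take a
unit vector $X_n$ with $\varrho(X_n)>1-4^{-n}$. Put $U_1=X_1$. Given
$U_n\sim X_n$, inequality \eqref{key} provides $U_{n+1}\sim X_{n+1}$ with
$\|U_n+U_{n+1}\|>2-2\cdot4^{-n}$. By the parallelogram law,
\[
\|U_{n+1}-U_n\|^2=4-\|U_n+U_{n+1}\|^2<8\cdot4^{-n}.
\]
So $U_n$ converges in $L^2_d$ to some $U$, and $\varrho(U)=\|U\|=1$ by
continuity. Let $\mu$ be the law of $U$.

\smallskip
\emph{Step 3: the first order condition.} Since $s\le(1+s^2)/2$ for real $s$,
\begin{equation}\label{exp}
\|U+H\|\le1+\ip UH+\tfrac12\|H\|^2\qquad\text{for all }H\in L^2_d .
\end{equation}
Fix $Y\in L^2_d$ and $t>0$. By \eqref{key}, \eqref{exp} and \eqref{sym},
\[
1+t\varrho(Y)=\varrho(U)+\varrho(tY)
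\le\sup_{\tilde Y\sim Y}\|U+t\tilde Y\|
\le1+t\varrho_\mu(Y)+\tfrac{t^2}2\|Y\|^2 .
\]
For each $\tilde Y\sim Y$, subadditivity, $\varrho\le\|\cdot\|$ and
\eqref{exp} give
\[
1-t\varrho(Y)=\varrho(U)-\varrho(t\tilde Y)\le\varrho(U-t\tilde Y)
\le1-t\ip U{\tilde Y}+\tfrac{t^2}2\|Y\|^2 .
\]
Subtract $1$, divide by $t$ and let $t\downarrow0$ in both lines. The result
is $\ip U{\tilde Y}\le\varrho(Y)\le\varrho_\mu(Y)$ for every $\tilde Y\sim Y$.
By \eqref{sym}, $\varrho(Y)=\varrho_\mu(Y)$.

\smallskip
For (ii)$\Rightarrow$(i), note that $\varrho_\mu$ is a supremum of linear
forms which all have the same norm, so it is convex and Lipschitz. Exchanging
suprema and using \eqref{sym},
\[
\sup_{\tilde X\sim X,\ \tilde Y\sim Y}\varrho_\mu(\tilde X+\tilde Y)
=\sup_{U\sim\mu}\Big(\sup_{\tilde X\sim X}\ip U{\tilde X}
+\sup_{\tilde Y\sim Y}\ip U{\tilde Y}\Big)
=\varrho_\mu(X)+\varrho_\mu(Y).\qedhere
\]
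\end{proof}

\begin{remark}[Uniqueness]\label{uniq}
Suppose $\varrho_\mu=\varrho_\nu$, and let $U\sim\mu$, $V\sim\nu$. By
Cauchy--Schwarz and \eqref{sym},
$\|U\|^2=\varrho_\mu(U)=\varrho_\nu(U)=\varrho_\mu(V)=\varrho_\nu(V)=\|V\|^2$.
Hence
$\inf_{\tilde V\sim V}\|U-\tilde V\|^2=\|U\|^2+\|V\|^2-2\varrho_\nu(U)=0$,
and $\mu=\nu$.
\end{remark}

\begin{remark}[Other exponents]
A footnote of \cite{EGH} extends the theorem to $L^p_d$, $1<p<\infty$, with a
baseline having a finite moment of order $q=p/(p-1)$. The same proof applies.
Lemma \ref{lem}, Step 1 and the converse only require H\"older's inequality in
place of Cauchy--Schwarz. In Step 2, uniform convexity of $L^p_d$ gives
$\delta_n\downarrow0$ such that unit vectors with $\|A+B\|_p>2-2\delta_n$
satisfy $\|A-B\|_p\le2^{-n}$, and $\delta_n$ replaces $4^{-n}$. In Step 3,
\eqref{exp} is replaced by the Fr\'echet differentiability of the norm:
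$\|U+H\|_p=1+\ip JH+o(\|H\|_p)$, where $J=|U|^{p-2}U$. The remainder is
uniform over $H=\pm t\tilde Y$, and the baseline is the law of $J$.
\end{remark}

\section{Application to the multivariate Kusuoka theorem}

We now deduce \cite[Theorem 2]{EGH}. Its last clause needs two restrictions,
which Remark \ref{sharp} shows to be necessary.

\subsection{Comonotonicity and regularity}

\begin{definition}[$\mu$-comonotonicity; $\mu$-regularity]
Let $\mu\in\mathcal P_2(\R^d)$. Vectors $X,Y\in L^2_d$ are
\emph{$\mu$-comonotonic} if a single $U\sim\mu$ satisfies
$\ip XU=\varrho_\mu(X)$ and $\ip YU=\varrho_\mu(Y)$. A law invariant
functional is \emph{$\mu$-regular} if it is additive on such pairs.
\end{definition}

These notions are those of \cite{EGH}, where $\mu$ is assumed absolutely
continuous.

\subsection{Representation of regular risk measures}

As in \cite{EGH}, the baseline will be identified by testing against symmetric
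matrices. Using projections lets us do so without differentiating a transport
map.

\begin{theorem}\label{second}
Let $\varrho:L^2_d\to\R$ be lower semicontinuous, convex and $\mu$-regular.
Then $\varrho$ is strongly coherent, so that $\varrho=\varrho_\nu$ for some
$\nu\in\mathcal P_2(\R^d)$. If $\mu$ is not carried by a line, in particular
if $d\ge2$ and $\mu$ is absolutely continuous, then $\nu$ is the image of
$\mu$ under a map $u\mapsto\lambda u+u_0$ with $\lambda\ge0$ and $u_0\in\R^d$.
\end{theorem}

\begin{proof}
A finite lower semicontinuous convex function on a Banach space is continuous.
Given $X$ and $Y$, couple each of their laws optimally with $\mu$, glue the
two couplings along $\mu$ (Proposition \ref{OT}(a),(b)), and realize the
resulting law on $\Omega$. This produces $\mu$-comonotonic vectors $X'\sim X$
and $Y'\sim Y$. As $X'$ is also $\mu$-comonotonic with itself,
$\varrho(2X)=2\varrho(X)$ for every $X$. Convexity and law invariance then
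give $\varrho(\tilde X+\tilde Y)\le\varrho(X)+\varrho(Y)$ whenever
$\tilde X\sim X$ and $\tilde Y\sim Y$, and equality holds at $(X',Y')$. So
\eqref{SN} holds, and $\varrho=\varrho_\nu$ by Theorem \ref{main}.

Let the law of $(U,V)$ be an optimal coupling of $\mu$ and $\nu$, with support
$S$. For an orthogonal projection $\Pi$ of $\R^d$ and $\tilde U\sim\mu$,
\[
\ip{\Pi U}{\tilde U}=\ip{\Pi U}{\Pi\tilde U}\le\|\Pi U\|^2=\ip{\Pi U}U,
\]
and likewise for $I-\Pi$. Thus $\Pi U$ and $U-\Pi U$ are $\mu$-comonotonic,
and
\[
\varrho_\nu(\Pi U)+\varrho_\nu(U-\Pi U)=\varrho_\nu(U)
=\ip{\Pi U}V+\ip{U-\Pi U}V .
\]
Each term on the right is at most its counterpart on the left, so the law of
$(\Pi U,V)$ is optimal. Its support contains $(\Pi u,v)$ for all $(u,v)\in S$.
Taking $\Pi$ of rank one, Proposition \ref{OT}(c) gives
\[
\big(a\cdot(u-u')\big)\big(a\cdot(v-v')\big)\ge0
\qquad\text{for all }a\in\R^d\text{ and }(u,v),(u',v')\in S .
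\]
Therefore, when $u\ne u'$, we have $v-v'=\lambda(u-u')$ for some ratio
$\lambda\ge0$, which may depend on the two points.

Suppose $\mu$ is not carried by a line, and fix $(u_i,v_i)\in S$, $i=1,2,3$,
with $u_1,u_2,u_3$ not collinear. Their ratios $\lambda_{ij}$ satisfy
\[
\lambda_{12}(u_1-u_2)+\lambda_{23}(u_2-u_3)=v_1-v_3
=\lambda_{13}(u_1-u_2)+\lambda_{13}(u_2-u_3),
\]
so they have a common value $\lambda$, and $v_i=\lambda u_i+u_0$ for some
$u_0$. For any $(u,v)\in S$, the point $u$ forms a nondegenerate triangle with
two of the $u_i$. The same argument applied to that triangle gives
$v=\lambda u+u_0$. Hence $V=\lambda U+u_0$ almost surely.
\end{proof}

\begin{remark}\label{sharp}
In \cite{EGH} the last clause is stated with $\lambda>0$ and no restriction on
$d$. The functional $\varrho=0$ shows that $\lambda=0$ must be allowed. If
$d=1$ and $\mu$ is absolutely continuous, $\mu$-comonotonic variables are
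nondecreasing functions of a common $U$, so expected shortfall at level $1/2$
is $\mu$-regular. Its baseline $\frac12(\delta_0+\delta_2)$ is unique by
Remark \ref{uniq}, and is not an affine image of $\mu$.
\end{remark}

\section*{Conclusion}

Once the risk measure is normalized, structure neutrality yields inequality
\eqref{key}, and the proof uses that inequality twice. Applied to two almost
riskiest positions, it shows that they can be rearranged so as to be close,
which produces the baseline. Applied to the baseline and a small position, it
bounds the risk of the latter by its maximal correlation with the baseline.
Subadditivity supplies the opposite bound.

\appendix

\section{Facts on couplings}

A coupling $\pi$ of $\alpha,\beta\in\mathcal P_2(\R^d)$ is \emph{optimal} if it
maximizes $\int x\cdot y\,d\pi$ among all their couplings. Since every coupling
can be realized on $\Omega$, Lemma \ref{lem} shows that the law of $(X,U)$,
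with $U\sim\mu$, is optimal exactly when $\ip XU=\varrho_\mu(X)$. The
following facts are in \cite[Chapters 2 and 7]{V}. None is used in Section 1.

\begin{proposition}\label{OT}
\begin{enumerate}
\item[(a)] Any two elements of $\mathcal P_2(\R^d)$ have an optimal coupling.
\item[(b)] Given a coupling of $\alpha$ with $\mu$ and a coupling of $\beta$
with $\mu$, there is a probability on $(\R^d)^3$ whose marginals on the
coordinates $(1,3)$ and $(2,3)$ are these two couplings.
\item[(c)] Any two points $(x,y)$, $(x',y')$ in the support of an optimal
coupling satisfy $(x-x')\cdot(y-y')\ge0$.
\end{enumerate}
\end{proposition}

\end{document}
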